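\documentclass[12pt,a4paper]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{cite}

\def\lra{\longrightarrow}
\def\ind{\operatorname{ind}}
\def\Ind{\operatorname{Ind}}
\def\Td{\operatorname{Td}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Str{\operatorname{Str}}
\def\Op{\operatorname{Op}}
\def\ch{\operatorname{ch}}
\def\dist{\operatorname{dist}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{An Index Theorem for Elliptic Operators Associated with
Arbitrary Discrete Groups of Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

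\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let a countable group $G$ act by diffeomorphisms on a closed manifold $M$, and
write $T_g$ for the shift operator of $g\in G$. We study {\em operators with shifts},
that is, finite sums
\begin{equation}\label{eq-D}
D=\sum_{g\in G}D_gT_g
\end{equation}
with pseudodifferential coefficients $D_g$. Savin, Schrohe and Sternin \cite{SSS}
computed the index of such an operator when $G=\mathbb Z$ acts by isometries.

We remove the restrictions on both the group and the action. The index of an
elliptic operator is a finite sum over the conjugacy classes of elements of finite order.
Each class contributes explicit integrals over fixed point manifolds, which are
evaluated on a sufficiently regular symbol in the stable homotopy class of the given one.
For amenable groups the ellipticity condition is that of \cite{SSS}, the invertibility of
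the trajectory symbol. For general groups we require invertibility in the
$\ell^1$ crossed product, and we show that the homotopy class of the trajectory symbol
does not determine the index.

The proof has three steps. First we express the contribution of a conjugacy class
as a trace on formal semiclassical symbols. Next we deform this trace into a
cyclic cocycle made of differential forms, by means of a superconnection defined near the
diagonal of $M\times M$. These two steps require the inverse symbol to decay faster than
a fixed power of the distortion of the diffeomorphisms. In the third step we show that
every elliptic symbol can be deformed into one with this property.

Index formulas were known for isometric actions of groups of polynomial growth
\cite{NSS}. For nonisometric actions they were obtained by Savin and Sternin \cite{SaSt}
for $G=\mathbb Z$, assuming that the inverse symbol is a finite sum, and by Abbas and
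Savin \cite{AbSa} for $G=\mathbb Z\times F$ with $F$ finite. For general groups,
the contribution of the unit element was computed on algebraic crossed products by Perrot
\cite{Per2} and Perrot--Rodsphon \cite{PeRo}; see also \cite{GKN}. Other contributions
were expressed through complete symbols, as residues \cite{Per2} or algebraic indices
\cite{SaSc}. What is new here is their evaluation at all elements of finite order in terms
of the principal symbol, and the passage from algebraic to $\ell^1$ crossed products.
That elements of infinite order contribute nothing follows from the $\ell^1$-Bass
conjecture, which we quote from \cite{BCM} for amenable groups and from the recent preprint
\cite{OAI} in general.

\section{Statement of the Main Results}

\paragraph{1. Symbols and ellipticity conditions.}
Let $n=\dim M\ge1$ and fix a Riemannian metric. We let $T_g=(g^{-1})^*$ act on
half-densities, so that it is unitary on $L^2$. The $D_g$ in \eqref{eq-D} are
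$N\times N$ matrices of classical operators of order zero. Operators of any order between
Sobolev spaces are brought to this form by order reductions, since conjugation by $T_g$
preserves pseudodifferential operators.

The group acts on $T^*M$ and $S^*M$, and on functions by $g(a)=a\circ g^{-1}$.
A {\em symbol} is a finite formal sum $\sum a_gT_g$ of smooth matrix functions on
$S^*M$. Symbols are multiplied by the rule $aT_g\cdot a'T_{g'}=a\,g(a')T_{gg'}$, and
$\sigma(D)=\sum\sigma(D_g)T_g$. Put
$$
w(g,x)=\max\bigl(\|d(g^{-1})_x\|,\|(d(g^{-1})_x)^{-1}\|\bigr).
$$
Then $w(gg',x)\le w(g,x)w(g',g^{-1}x)$. Hence, for $\mu\ge0$, the completion $\B_\mu$ of the
space of symbols in the norm
\begin{equation}\label{eq-norm}
\|a\|_\mu=\sum_g\ \sup_{(x,\xi)\in S^*M}w(g,x)^\mu\,|a_g(x,\xi)|
\end{equation}
is a Banach algebra. In particular, $\B_0=\ell^1(G,C(S^*M))$. We suppress the size of
matrices in the notation. The {\em trajectory symbol} of $D$ at $z\in S^*M$ is the operator
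$$
(\sigma(D)(z)u)(\gamma)=\sum_g\sigma(D_g)(\gamma z)\,u(g^{-1}\gamma),\qquad
u\in\ell^2(G,\mathbb C^N),
$$
cf.\ \cite{AnLe}.

\begin{definition}
We call $D$ and its symbol {\em elliptic} if $\sigma(D)$ is invertible in $\B_0$, and
{\em regular} if $\sigma(D)$ is invertible in $\B_{\mu(n)}$. Here $\mu(n)$ is the constant,
depending only on the dimension, that is provided by Theorem~\ref{main}.
\end{definition}

\paragraph{2. Localized indices.}
Let $\cL\supset\K\supset\cL^1$ be the bounded, compact and trace class operators on $L^2$.
The function $g\mapsto D_gT_g$ is an element $\widetilde D$ of the ordinary convolution
algebra $\ell^1(G,\cL)$. The rule $\sigma(D)\mapsto\widetilde D$ extends to a continuous
homomorphism $\B_0\to\ell^1(G,\cL/\K)$. An elliptic operator therefore has an index
$$
\Ind D\in K_0(\ell^1(G,\K))\simeq K_0(\ell^1(G,\cL^1))\simeq K_0(\ell^1(G)),
$$
which depends only on $[\sigma(D)]\in K_1(\B_0)$. The isomorphisms hold because the first two
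algebras are closures of the increasing union of the matrix algebras over $\ell^1(G)$.

A conjugacy class $c\subset G$ defines the trace $\Tr_cK=\sum_{g\in c}\Tr K(g)$ on
$\ell^1(G,\cL^1)$, and we set $\ind_cD=\Tr_c(\Ind D)$. Summation over $G$ is a homomorphism
taking $\widetilde D$ to $D$. Thus $D$ is Fredholm, and
\begin{equation}\label{eq-sum}
\ind D=\sum_c\ind_cD .
\end{equation}

\paragraph{3. The topological index.}
Let $\nabla$ be the Levi-Civita connection. Let $g_0,\dots,g_k\in G$ be such that
$g=g_0\cdots g_k$ has finite order $r$, and put $\gamma_i=g_0\cdots g_i$, $\gamma_{-1}=e$.
The simplex
$$
\Delta^k=\{0=\tau_0\le\tau_1\le\dots\le\tau_k\le\tau_{k+1}=1\}
$$
has barycentric coordinates $t_i=\tau_{i+1}-\tau_i$. It parametrizes the torsion-free
$g$-invariant connections
\begin{equation}\label{eq-conn}
\nabla^t=\frac1r\sum_{j=0}^{r-1}\sum_{i=0}^kt_i\,(g^j\gamma_i)_*\nabla .
\end{equation}
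Let $R$ be the curvature of the connection $d_t+\nabla^t$ on the bundle $TM$ over
$\Delta^k\times M$. Over the fixed point manifold $M^g$ we have
$TM=TM^g\oplus\operatorname{im}(1-dg)$. We mark the two components by $\parallel$ and $\perp$.
The restriction of $R$ to $\Delta^k\times M^g$ commutes with $dg=1\oplus g_\perp$, and we define
$$
\Td_g=\det\Bigl(\frac{R_\parallel/2}{\sinh(R_\parallel/2)}\Bigr)\,
\frac{e^{-\tr R_\perp/2}}{\det(1-g_\perp^{-1}e^{-R_\perp})}.
$$
For matrix functions $a_i$ on $T^*M$ put $\widetilde a_i=\gamma_{i-1}(a_i)$. For a conjugacy
class $c$ of elements of finite order, set
\begin{multline}\label{eq-Phi}
\Phi^c_k(a_0T_{g_0},\dots,a_kT_{g_k})=\\
\Bigl(\frac i{2\pi}\Bigr)^{n_g}\int_{\Delta^k\times T^*M^g}\Td_g\,
\tr\bigl[\widetilde a_0(\widetilde a_1+d\tau_1d\widetilde a_1)\cdots
(\widetilde a_k+d\tau_kd\widetilde a_k)\bigr]
\end{multline}
if $g\in c$, and zero otherwise. We extend $\Phi_k^c$ multilinearly. Here $n_g=\dim M^g$, and
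a sum over the components of $M^g$ is understood. The simplex is oriented by
$d\tau_1\cdots d\tau_k$, and $T^*M^g=(T^*M)^g$ by $\prod d\xi_j\wedge dx^j$. As $R$ has no
component of degree two along the simplex, $\Phi^c_k=0$ for $k>2n$.

Let $\chi\in C^\infty(T^*M)$ vanish near the zero section and be equal to one for $|\xi|\ge1$.
Given an elliptic symbol $\sigma$, extended homogeneously of degree zero, let
$a=\chi\sigma$, $a'=\chi\sigma^{-1}$, $S_0=1-a'a$, $S_1=1-aa'$, and form the usual idempotents
\begin{equation}\label{eq-p}
p=\begin{pmatrix}S_0^2&S_0(1+S_0)a'\\ S_1a&1-S_1^2\end{pmatrix},\qquad
p_\infty=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}

\begin{definition}
With $p'=p-p_\infty$, the {\em topological index} of a regular symbol $\sigma$ at $c$ is
\begin{equation}\label{eq-indt}
\ind^{\rm top}_c\sigma=\Phi^c_0(p')+\sum_{k=1}^n(-1)^k\frac{(2k)!}{k!}\,
\Phi^c_{2k}\bigl(p-\tfrac12,p',\dots,p'\bigr).
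\end{equation}
\end{definition}

The cochain \eqref{eq-Phi} is an explicit version of Connes' map from equivariant to cyclic
cohomology \cite{Con2}. The simplices take over the role of the real line in the mapping torus
of \cite{SSS}.

\paragraph{4. Main theorem.}

\begin{theorem}\label{main}
There is a number $\mu(n)$ such that {\rm(a)--(c)} hold for every countable group $G$ and every
smooth action of $G$ on a closed manifold of dimension $n$.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item Let $D$ be regular and let $c$ be a conjugacy class of elements of finite order. Then the
sums and integrals in \eqref{eq-indt} converge absolutely, and
$\ind_cD=\ind_c^{\rm top}\sigma(D)$.
\item Let $D$ be elliptic. Then $\sigma(D)$ is stably homotopic, through invertible matrices
over $\B_0$, to a regular symbol $\sigma'$. For every such $\sigma'$,
\begin{equation}\label{eq-main}
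\ind D=\sum_{c\ \text{\rm of finite order}}\ind^{\rm top}_c\sigma',
\end{equation}
and only finitely many terms are nonzero. If $D$ is regular, one can take $\sigma'=\sigma(D)$.
\item Let $G$ be amenable, and assume only that the trajectory symbol of $D$ is invertible at
each point. Then $D$ is Fredholm, and {\rm(b)} holds with homotopies over the reduced crossed
product $C(S^*M)\rtimes_rG$.
\item Amenability cannot be dropped in {\rm(c)}. There is a faithful isometric action of a
torsion-free group on $\mathbb S^1\times\mathbb S^4$ with Fredholm operators \eqref{eq-D} of
index $-2$ whose trajectory symbols are, uniformly on $S^*M$, arbitrarily close to the identity.
\end{enumerate}
\end{theorem}

Part (a) is proved in Sections~\ref{sec-formal} and~\ref{sec-local}, the existence of
$\sigma'$ in Section~\ref{sec-reg}, and the rest in Section~\ref{sec-end}.
The preprint \cite{OAI} is used only to pass from \eqref{eq-sum} to the finite sum
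\eqref{eq-main} for nonamenable groups. Our proof gives no formula for $\sigma'$ in terms of a
nonregular $\sigma(D)$.

\paragraph{5. Special cases.}
If $G$ is torsion-free, \eqref{eq-main} has the single term $c=\{e\}$. A symbol whose inverse is a
finite sum is regular, and so is every elliptic symbol for an isometric action. In these two
cases no deformation is needed.

If $G$ has subexponential growth, an invertible trajectory symbol is elliptic.
Indeed, $\sigma$ is then invertible in $C(S^*M)\rtimes_rG$ by \cite{Exe}. Choose a symbol
$\varrho$ such that $q=1-\sigma\varrho$ has $C^*$-norm at most $1/2$. Then $\|q^k\|_0$ is at most
$2^{-k}$ times the number of nonzero coefficients of $q^k$, so that
$\sigma^{-1}=\varrho\sum q^k\in\B_0$.

For an isometric action $\nabla^t=\nabla$, and the integration over $\Delta^k$ is elementary.
In the situation of \cite{SSS} we obtain, in every dimension,
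$$
\ind D=\Bigl(\frac i{2\pi}\Bigr)^n\int_{T^*M}\Td_e\,\tr\bigl[p\exp(dp\,dp)\bigr]_e ,
$$
where $[\,\cdot\,]_e$ is the coefficient of $T_e$.

\section{Reduction to Formal Symbols}\label{sec-formal}

\paragraph{1. Tame series.}
The norm \eqref{eq-norm} controls a diffeomorphism only where its coefficient is supported. We
therefore keep track of local bounds. Derivatives are taken in a fixed finite atlas.

Let $a$ be a smooth matrix function on $T^*M$. We say that the {\em monomial} $aT_g$ has
{\em $m$-size at most $L$}, where $L\ge2$, if
\begin{itemize}
\item $|\partial_x^\alpha\partial_\xi^\beta a|\le L(1+|\xi|)^{-|\beta|}$ for
$|\alpha|+|\beta|\le m$, and $a$ is homogeneous of degree zero for $|\xi|\ge L$;
\item within distance $1/L$ of the projection of $\operatorname{supp}a$ to $M$, the function
$w(g,\cdot)$ and the derivatives of $g^{-1}$ of order at most $m$ are bounded by $L$.
\end{itemize}
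The monomial is {\em compact} if $a=0$ for $|\xi|\ge L$. A series $\sum c_jb_j$, with
$c_j\in\mathbb C$ and monomials $b_j$ of $m$-size at most $L_j$, is {\em $m$-tame} if
$\sum|c_j|L_j^m<\infty$.

A quantity depending on several monomials is {\em polynomially bounded} if it is at most $CL^m$,
where $L$ is the product of their $m$-sizes. Here $m$ may depend only on $n$ and on the number of
factors and derivatives considered. The constant $C$ may also depend on $M$, $N$ and the order $r$
of the elements of $c$.

By the chain rule, a product of monomials has polynomially bounded size, and it is compact if one
factor is. Polynomially bounded multilinear expressions, and identities between them, extend to
$m$-tame series for large $m$ by absolute convergence. The number of operations that we perform
will depend only on $n$. Hence one value of $m$ suffices for all of them, and the next lemma then
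determines $\mu(n)$.

\begin{lemma}\label{lem-tame}
For each $m$ there is $\mu=\mu(m,n)$ with the following property. If a symbol $\sigma$ is invertible
in $\B_\mu$, then $a$ and $a'$ in \eqref{eq-p} are $m$-tame, and $p'$ is an $m$-tame series of compact
monomials.
\end{lemma}

\begin{proof}
Choose a symbol $\varrho$ such that $q=1-\sigma\varrho$ satisfies $\|q\|_\mu\le e^{-2\mu}/2$.
Split each coefficient $q_g$ by a partition of unity subordinate to the sets
$\{|\log w(g,\cdot)-i|<1\}$, $i=0,1,\dots$, and attach the number $e^{i+1}$ to the $i$th piece.
We get a finite sum $q=\sum_jc_jq_jT_{g_j}$ with $|q_j|\le1$, and numbers $\Lambda_j>1$, such that
$$
\sum_j|c_j|\Lambda_j^{\mu-1}\le e^{2\mu}\|q\|_\mu\le1/2 .
$$
Moreover, for some $\delta>0$ we have $w(g_j,\cdot)\le\Lambda_j$ within distance $\delta$ of the
projection of $\operatorname{supp}q_j$.

Consider a word $q_{j_1}T_{g_{j_1}}\cdots q_{j_k}T_{g_{j_k}}$ and put
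$\Lambda=\Lambda_{j_1}\cdots\Lambda_{j_k}$. Within distance $\delta/\Lambda$ of the projection of its
support, the successive maps $g_{j_i}^{-1}$ have first derivatives bounded by $\Lambda_{j_i}$. Their
higher derivatives, and the derivatives of the $q_j$, are bounded independently of the word. In each
term of a derivative of order $l$ of a product or composition, at most $l$ of the latter factors occur.
It follows that $\chi\varrho$ times this word is a sum of a fixed number of monomials of $m$-size at
most $C(k\Lambda)^\nu$, where $\nu=\nu(m,n)$ and $C$ is independent of the word.

If $\mu-1\ge m\nu$, the series $a'=\chi\varrho\sum q^k$ is therefore $m$-tame, since
$\sum k^{m\nu}2^{-k}<\infty$. The same argument applies to
$$
S_0=(1-\chi)+\chi\sigma^{-1}(1-\chi)\sigma,\qquad
S_1=(1-\chi)+\chi\sigma(1-\chi)\sigma^{-1},
$$
whose monomials are compact. Every entry of $p'$ has a factor $S_0$ or $S_1$. Starting from a larger
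$m$, we obtain the assertion for $p'$.
\end{proof}

\paragraph{2. Quantization.}
Let $\Op_h$, $0<h\le1$, be the semiclassical quantization defined by the atlas and a partition of
unity, with $\Op_h(1)=1$. Let $\Op_h(aT_g)$ be the element of $\ell^1(G,\cL)$ that is supported at $g$
and has the value $\Op_h(a)T_g$. We write $\|\cdot\|$ and $\|\cdot\|_{\rm tr}$ for the norms of
$\ell^1(G,\cL)$ and $\ell^1(G,\cL^1)$.

\begin{lemma}\label{lem-op}
For monomials $b,b'$ the following estimates hold with polynomially bounded constants.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item $\|\Op_hb\|=O(1)$ and $\|\Op_hb\,\Op_hb'-\Op_h(bb')\|=O(h)$.
\item If $b,b'$ are compact, then $\|\Op_hb\|_{\rm tr}=O(h^{-n})$ and
$$
\Bigl\|\Op_hb\,\Op_hb'-\sum_{j=0}^nh^j\Op_hC_j(b,b')\Bigr\|_{\rm tr}=O(h).
$$
The $C_j(b,b')$ are compact monomials of polynomially bounded size, and $C_0(b,b')=bb'$.
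\item If $b$ is compact and $c$ has finite order, then
$\Tr_c\Op_hb=\sum_{j=-n}^0h^j\vartheta_j(b)+O(h)$ with polynomially bounded $\vartheta_j$.
\end{enumerate}
\end{lemma}

The proof is given in the Appendix. The expansion in (b) is the beginning of the usual associative
product $\star$ on $\cS[[h]]\rtimes G$, where $\cS$ is the Schwartz space of $T^*M$. The expansion in
(c) defines a $\mathbb C[[h]]$-linear functional on this algebra, again denoted by $\Tr_c$, with values in
$$
\mathbb V=h^{-n}\mathbb C[[h]]\big/h\mathbb C[[h]].
$$
For fixed group elements all coefficients are continuous on $\cS$.

\paragraph{3. The index as a formal trace.}
The next argument follows the pattern of \cite{NeTs,SaSc}.

\begin{proposition}\label{prop-formal}
Let $D$ be regular. There is $\widehat p=p+hp_1+\dots+h^np_n$, where the $p_j$ are tame series of
compact monomials, such that $\widehat p\star\widehat p=\widehat p$ modulo $h^{n+1}$ and
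$$
\ind_cD=\Tr_c(\widehat p-p_\infty)\quad\text{in }\mathbb V
$$
for every class $c$ of finite order.
\end{proposition}

\begin{proof}
Substitute $\Op_ha$ and $\Op_ha'$ for $a$ and $a'$ in \eqref{eq-p}. This gives an idempotent $P_h$ with
$\Ind D=[P_h]-[p_\infty]$. Let $E=\Op_hp$. By Lemmas~\ref{lem-tame} and~\ref{lem-op},
$$
\|E-P_h\|=O(h),\qquad\|E^2-E\|=O(h),\qquad\|E^2-E\|_{\rm tr}=O(h^{1-n}).
$$
For small $h$ let $E'$ be the Riesz idempotent of $E$ for the spectrum near $1$. It is close to $P_h$,
hence equivalent to it, and $E'-p_\infty\in\ell^1(G,\cL^1)$. So $\ind_cD=\Tr_c(E'-p_\infty)$.

Let $f$ be a polynomial such that $f$ vanishes to order $n+1$ at $0$, and $f-1$ at $1$. Then $E'-f(E)$ is
$(E^2-E)^{n+1}$ times a uniformly bounded element, so that $\|E'-f(E)\|_{\rm tr}=O(h)$. Define
$\widehat p$ as $f(p)$, computed with the product $\star$ modulo $h^{n+1}$. It is idempotent to this order
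because $(z^2-z)^{n+1}$ divides $f^2-f$. By Lemma~\ref{lem-op}(b),(c), the expansion of
$\Tr_c(f(E)-p_\infty)$ up to $O(h)$ is $\Tr_c(\widehat p-p_\infty)$.
\end{proof}

\section{The Local Index Formula}\label{sec-local}

Fix a class $c$ of finite order. We use the normalized cyclic complex, in which the first argument of a
cochain may be an adjoined unit. Its differentials are the Hochschild differential $\mathsf b$ and
$$
(\mathsf B\psi)(b_0,\dots,b_k)=\sum_{i=0}^k(-1)^{ki}\psi(1,b_i,\dots,b_k,b_0,\dots,b_{i-1}).
$$
We regard $\Phi^c=(\Phi_0^c,\Phi_2^c,\dots)$ as a $\mathbb V$-valued cochain on $\cS[[h]]\rtimes G$ by
evaluating it on the leading terms.

\begin{proposition}\label{prop-local}
There are $\mathbb C[[h]]$-multilinear $\mathbb V$-valued cochains $\psi_1,\psi_3,\dots,\psi_{2n+1}$ on
$\cS[[h]]\rtimes G$ such that
$$
\Tr_c-\Phi^c=(\mathsf b+\mathsf B)\psi .
$$
The coefficients of $\psi$ and $\Phi^c$ are integrals of multidifferential expressions in the arguments.
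On compact monomials the integrals of their absolute values are polynomially bounded.
\end{proposition}

The superconnection in the proof is modelled on Perrot's generalized Dirac operators \cite{Per1}. We combine
it with the formula of \cite{JLO}, the trace of \cite{AtBo} and the rescaling of \cite{Get}.

\paragraph{1. A superconnection near the diagonal.}
Let $\A$ be the algebra of operator families, defined for small $h>0$, that locally have the form
$$
af(x)=\int\kappa(x,u,h)f(x+hu)\,du,
$$
where $\kappa$ is smooth up to $h=0$ and compactly supported in $u$. The leading symbol of $a$ is
$\int\kappa(x,u,0)e^{iu\xi}du$. The group acts on $\A$ by conjugation. Modulo any power of $h$, the
quantization identifies $\A\rtimes G$ with the subalgebra of $\cS[[h]]\rtimes G$ whose coefficients have
compactly supported fiberwise Fourier transforms. Such functions are dense in $\cS$. We construct the
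cochains on $\A\rtimes G$ first.

Fix $g_0,\dots,g_k$ with product $g\in c$, and consider the connections \eqref{eq-conn}. For $(x,y)$ near the
diagonal of $M\times M$ define $v\in T_yM$ by $x=\exp^t_yv$. Our operators act on differential forms in
$(t,\lambda,y)$, where $\lambda\in[0,1]$, with values in half-densities in $x$. The algebra $\A$ acts in $x$,
and $T_g$ acts in both $x$ and $y$.

Let $d$ be the exterior derivative at fixed $x$. Through $\exp^t$, our forms can also be viewed as forms with
values in half-densities on the fibers of $TM$. The linear connection $d_t+\nabla^t$ then induces a covariant
exterior derivative $d+\Gamma$. Here $\Gamma$ is a one-form in $(t,y)$ whose values are Lie derivatives along
vector fields in $x$, and
$$
(d+\Gamma)^2=-(Rv)\cdot\partial_v-\tfrac12\tr R .
$$
Let $\iota_v$ be the contraction of forms in $y$ with $v$. With graded commutators, put
\begin{equation}\label{eq-Q}
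\begin{gathered}
Q=d+\lambda\Gamma+\iota_v,\\
\Theta=Q^2=[d+\lambda\Gamma,\iota_v]+\lambda(d+\Gamma)^2+(\lambda^2-\lambda)\Gamma^2+d\lambda\,\Gamma .
\end{gathered}
\end{equation}
Both commute with $T_g$. The operators $\Theta$ and $[Q,a]$, $a\in\A$, contain no derivatives in $t,\lambda$.

Let $\Theta_0$ be the part of $\Theta$ that contains neither $dt$ nor $d\lambda$ and preserves the degree in $dy$.
It is of first order, and its principal part is the scalar vector field
\begin{equation}\label{eq-flow}
\dot y=v,\qquad\dot x=\lambda v+O(|v|^2),
\end{equation}
which vanishes on the diagonal. Near the diagonal we can thus define $e^{s\Theta_0}$, $0\le s\le1$, as the pullback
by the flow combined with a bundle map. Every other term of $\Theta$ contains $dt$ or $d\lambda$, or raises the degree
in $dy$. So the Duhamel series for $e^{s\Theta}$ terminates, and $e^{s\Theta}$ is a differential operator times
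$e^{s\Theta_0}$.

\paragraph{2. The supertrace.}
Let $W$ be a product of differential operators, elements of $\A$ (at least one), and factors $e^{s_j\Theta}$ with
$s_j\ge0$, $\sum s_j=1$, followed by $T_g$. The Schwartz kernel of each factor is a finite sum of smooth multiples of
derivatives of the delta distribution of a submanifold. This submanifold is the graph of a diffeomorphism or, for
elements of $\A$, the set $\{y=y'\}$. We define $\Str W$ by multiplying these kernels cyclically, taking the matrix trace
and the supertrace on $\Lambda T_y^*M$, and integrating over a small neighborhood of the diagonal.

Let us check that this is legitimate. The product is supported on closed broken trajectories. Such a trajectory follows
\eqref{eq-flow} for total time one, jumps in $x$ by $hu_i=O(h)$ at each factor from $\A$, and is closed by $g^{-1}$. Its
initial point $y$ is close to $M^g$, so $y=\exp^t_{y_0}y_\perp$ for a unique $y_0\in M^g$. In normal coordinates for
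$\nabla^t$ at $y_0$ the map $g$ is linear. To first order, $\dot v=(\lambda-1)v$ and $x-\lambda y$ is constant between the
jumps. The linearized equations for closing the trajectory are therefore
\begin{equation}\label{eq-close}
\begin{aligned}
&\sum u_{i,\parallel}=0,&&\Bigl(\int_0^1e^{(\lambda-1)s}ds\Bigr)v_\parallel=l_1(hu),\\
&(1-e^{\lambda-1}g_\perp^{-1})v_\perp=l_2(hu),\quad&&(1-g_\perp^{-1})y_\perp=l_3(hu,v),
\end{aligned}
\end{equation}
with linear functions $l_j$. The eigenvalues of $g_\perp$ have modulus one and differ from $1$. Hence these $2n$ equations can
be solved for $v$, $y_\perp$ and one of the $u_{i,\parallel}$. The errors of the linearization are quadratic.

It follows that, for a small neighborhood and small $h$, the submanifolds meet transversally and all closed trajectories
satisfy $|v|+|y_\perp|=O(h)$. So the product of the kernels exists, has compact support, and depends smoothly on the
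parameters. By construction, $\Str$ is invariant under graded cyclic permutations of the factors. Since $Q$ differs from
the differential in $(t,\lambda)$ by a differential operator in $(x,y)$, we have
\begin{equation}\label{eq-dStr}
d\Str W=\Str[Q,W].
\end{equation}

\paragraph{3. The cochains.}
Let $b_i=a_iT_{g_i}$, where each $b_i$ lies in $\A\rtimes G$ or is the unit, and not all are the unit. Put
$\widetilde a_i=\gamma_{i-1}(a_i)$. On the set $\tau_0\le\tau_1\le\dots\le\tau_{k+1}=\tau_0+1$ define the form
\begin{equation}\label{eq-Omega}
\Omega(b_0,\dots,b_k)=\Str\Bigl(\prod_{i=0}^k
\bigl(\widetilde a_i+d\tau_i[Q,\widetilde a_i]\bigr)e^{(\tau_{i+1}-\tau_i)\Theta}\cdot T_g\Bigr).
\end{equation}
At first $t$ is an independent variable; afterwards we substitute $t_i=\tau_{i+1}-\tau_i$. The form and the substitution
are invariant under the flow of $\zeta=\sum_{i=0}^k\partial/\partial\tau_i$.

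Differentiation in $\tau_i$ replaces the $i$th bracket by $d\tau_i[\Theta,\widetilde a_i]$. Commutation with $Q$ replaces
it by $[Q,\widetilde a_i]-d\tau_i[\Theta,\widetilde a_i]$. Thus \eqref{eq-dStr} gives
\begin{equation}\label{eq-closed}
d\Omega=\iota_\zeta\Omega .
\end{equation}
The forms $\Omega$ also have the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item On the face $\tau_i=\tau_{i+1}$, $i<k$, the form restricts to $\Omega(\dots,b_ib_{i+1},\dots)$.
\item $\Omega(b_0,\dots,b_k)$ is the pullback of $\Omega(b_1,\dots,b_k,b_0)$ under
$\tau\mapsto(\tau_1,\dots,\tau_k,\tau_0+1)$.
\item If $b_i=1$, the form is the pullback of the form with $b_i$ and $\tau_i$ omitted.
\end{enumerate}
Property (i) is the Leibniz rule. For (ii), the cyclic permutation replaces $g$ by $g_0^{-1}gg_0$ and
$(\gamma_0,\dots,\gamma_k)$ by $g_0^{-1}(\gamma_1,\dots,\gamma_k,g\gamma_0)$. Because of the average over the powers of $g$
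in \eqref{eq-conn}, it replaces $\nabla^t$ by $(g_0^{-1})_*\nabla^t$. So (ii) follows from the naturality and cyclicity of
$\Str$. Property (iii) is clear for $i\ge1$, and follows from (ii) for $i=0$.

Write $\Omega=\Omega^\lambda+d\lambda\wedge\Xi^\lambda$. Let $\phi^\lambda_k$ and $\psi_k^\lambda$ be the integrals of
$\Omega^\lambda$ and $\Xi^\lambda$ over $\Delta^k=\{\tau_0=0\}$. They are normalized cochains by (iii). We now argue as for
iterated integrals on loop spaces \cite{GJP}. The face $t_i=0$ enters $\partial\Delta^k$ with the sign $(-1)^{i+1}$, so
Stokes' formula, (i) and (ii) give
$$
\int_{\Delta^k}d\Xi^\lambda=-\mathsf b\psi^\lambda_{k-1}.
$$
Next, $\int_{\Delta^k}\iota_\zeta\Xi^\lambda$ is the integral of $\Xi^\lambda$ over $\{0\le\tau_0\le1\}$. Cut this set into
the pieces $\tau_{i-1}\le1\le\tau_i$, $1\le i\le k+1$. The coordinates
$(\tau_i-1,\dots,\tau_k-1,\tau_0,\dots,\tau_{i-1})$ identify the $i$th piece with $\Delta^{k+1}$, with orientation sign
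$(-1)^{ki}$. By (ii) and (iii) the integral equals $\mathsf B\psi^\lambda_{k+1}$. Finally, \eqref{eq-closed} gives
$\partial_\lambda\Omega^\lambda=(d-\iota_\zeta)\Xi^\lambda$. Hence
\begin{equation}\label{eq-transg}
\phi^0-\phi^1=(\mathsf b+\mathsf B)\psi,\qquad\psi=\int_0^1\psi^\lambda d\lambda .
\end{equation}

\paragraph{4. The cochain at $\lambda=0$.}
Here $[Q,a]=[\iota_v,a]$ and $\Theta=[d,\iota_v]$. No factor in \eqref{eq-Omega} raises the degree in $dy$, and every term
with $d\tau_i$ or $dt$ lowers it. Thus $\phi^0_k=0$ for $k>0$.

For $k=0$ and fixed $x$, the operator $\Theta$ is the Lie derivative in $y$ along $v$, whose flow contracts $y$ towards $x$.
In the variable $y$ we therefore take the supertrace of the pullback of forms by a map with a single fixed point, at which
its derivative $A$ is close to $\exp(-1)\,dg^{-1}$. This supertrace is $\det(1-A)/|\det(1-A)|=1$. What remains is the
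operator trace in $x$. So
\begin{equation}\label{eq-zero}
\phi^0=\Tr_c .
\end{equation}

\paragraph{5. Expansion in $h$.}
We compute $\Str$ by integrating first over the trajectories with given $y_0$, and then over $y_0\in M^g$. Fix $y_0$ and a
value of $t$, and take the corresponding normal coordinates, with $g$ orthogonal. Let $O_j$ denote functions vanishing to
order $j$ at $x=y=0$. The Christoffel symbols vanish at $0$, because $\nabla^t$ is torsion-free. Consequently
$$
v=x-y+O_3,\qquad d_tv=O_2,
$$
and $\Gamma$ differs from $dy^j\partial_{x^j}$ by Lie derivatives along fields with coefficients $O_2$.

Substitute $x=hX$, $y=hY$, and put $V=X-Y$. Write $\varepsilon^j$ for exterior multiplication by $dy^j$, and $\iota_j$ for
contraction with $\partial_{y^j}$; these are not rescaled. Then
\begin{align*}
\Gamma&=h^{-1}\varepsilon^j\partial_{X^j}+O(h)\varepsilon+O(h)dt,\\
\Gamma^2&=O(1)\varepsilon\varepsilon+O(1)\varepsilon\,dt+O(h^2)dt\,dt,\\
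(d+\Gamma)^2&=-(RV)\cdot\partial_X-\tfrac12\tr R+O(h)\varepsilon\varepsilon+O(h)\varepsilon\,dt,\\
[d+\lambda\Gamma,\iota_v]&=V\cdot(\partial_Y+\lambda\partial_X)+(\lambda-1)\varepsilon^j\iota_j\\
&\qquad+O(h^2)+O(h^2)\varepsilon\iota+O(h^2)dt\,\iota,\\
[Q,a]&=\lambda\varepsilon^j(\partial_{x^j}a)(y_0,D_X)+ih\iota_j(\partial_{\xi_j}a)(y_0,D_X)\\
&\qquad+O(h)\varepsilon+O(h)dt+O(h^2)\iota .
\end{align*}
Here $D_X=-i\partial_X$, the curvature is evaluated at $y_0$, and $a$ on the right stands for the leading symbol. By
$O(h^j)$ we mean $h^j$ times an operator whose coefficients, or whose kernel in $u$, are smooth up to $h=0$.

The substitution in the kernel and in the measure $dx\,dy_\perp$ produces the factor $h^{-2n}h^{2n-n_g}=h^{-n_g}$. The rescaled
closed trajectories stay in a bounded set, and by \eqref{eq-close} the transversality persists at $h=0$. So a product of
factors that are smooth up to $h=0$ contributes $h^{-n_g}$ times a smooth function of $h$. In particular, all our cochains have
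Laurent expansions. We draw two further conclusions.

First, the supertrace does not change under the conjugation $\varepsilon\mapsto h^{1/2}\varepsilon$,
$\iota\mapsto h^{-1/2}\iota$. After it, the formulas above show that in \eqref{eq-Omega} each $d\tau_i$ and each $dt$ carries a
factor $h^{1/2}$, that $d\lambda$ costs at most $h^{-1/2}$, and that everything else is bounded. Therefore
\begin{equation}\label{eq-order}
\phi_k^\lambda=O(h^{k/2-n}),\qquad\psi^\lambda_k=O(h^{(k-1)/2-n}).
\end{equation}
So the even components of $\phi^\lambda$ and the odd components of $\psi^\lambda$ take values in $\mathbb V$, and vanish there
for $k>2n+1$.

Second, the Laurent coefficients are found by expanding the amplitudes and the delta distributions in $h$. After integration in
$V$ and $Y_\perp$, only the first equation in \eqref{eq-close} is left. We obtain integrals of products of derivatives of the
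kernels $\kappa_i$ against polynomials in $u$ times derivatives of $\delta(\sum u_{i,\parallel})$. By Fourier transformation, each
coefficient is the integral over $\tau,\lambda,y_0$ of a finite sum of terms
\begin{equation}\label{eq-terms}
C\int\xi_\parallel^\beta\,\tr\prod_{i=0}^k
(\partial_x^{\alpha_i}\partial_\xi^{\beta_i}\widetilde a_i)(y_0,\xi_\parallel,0)\,d\xi_\parallel .
\end{equation}
The factor $C$ is bounded by a power of finitely many derivatives at $y_0$ of the Christoffel symbols of $\nabla^t$ and of the
coordinate changes given by the $\gamma_i$ and their inverses. For the coefficients that survive in $\mathbb V$, this power and all
orders are bounded in terms of $n$. The inverses of the matrices in \eqref{eq-close} are bounded in terms of $r$.

By \eqref{eq-terms}, the cochains and the identity \eqref{eq-transg} extend by continuity to $\cS[[h]]\rtimes G$. Now let the $b_i$
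be compact monomials, except that $b_0$ may be $1$. If \eqref{eq-terms} is nonzero, then $\gamma_{i-1}^{-1}y_0$ lies in the projection
of $\operatorname{supp}a_i$ for every $i$. Hence all $\gamma_i^{-1}$, including $g^{-1}$, have polynomially bounded derivatives and
distortion on a ball about $y_0$ whose inverse radius is polynomially bounded. Lemma~\ref{lem-chart} in the Appendix gives a polynomially
bounded chart at $y_0$ in which $g$ is orthogonal. This bounds the derivatives of the powers of $g$, and hence those of $\nabla^t$.
Polynomially many such charts cover the relevant points $y_0$, so the volume of this part of $M^g$ is polynomially bounded. So is the
range of $\xi$. This proves the bounds in Proposition~\ref{prop-local}.

\paragraph{6. The cochain at $\lambda=1$.}
Put $\theta_j=h\iota_j$, so that $[\theta_j,\varepsilon^l]=h\delta_j^l$. For $\lambda=1$, all factors in \eqref{eq-Omega} are smooth up
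to $h=0$ when written in the basis $\varepsilon^I\theta_J$. At $h=0$ the $\varepsilon^j$ and $\theta_j$ generate an exterior algebra.
Identify $\varepsilon^j$ with $dx^j$ and $i\theta_j$ with $d\xi_j$. Then $[Q,a]$ tends to $(da)(y_0,D_X)$, and $\Theta$ tends to
$$
\Theta'=V\cdot(\partial_X+\partial_Y)-(RV)\cdot\partial_X-\tfrac12\tr R .
$$

The supertrace of $\varepsilon^I\theta_J(g^{-1})^*$ on $\Lambda T^*_{y_0}M$ is $O(h^{|J|})$. It vanishes unless $|I|=|J|$ and both $I$ and
$J$ contain all tangential indices. Hence $\phi^1=O(1)$, and only the tangential form of top degree contributes to the limit. The operator
$\prod\iota_j\varepsilon^j$, with the product over tangential indices, is the projection onto tangential degree zero. Therefore
\begin{equation}\label{eq-fermi}
\prod_{j\le n_g}d\xi_j\wedge dx^j\quad\text{contributes}\quad(ih)^{n_g}\det(1-g_\perp^{-1}).
\end{equation}
In particular, we may drop all normal differentials. Then $R$ commutes with $g$.

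It remains to find the trace, per unit volume in $Y_\parallel$, of
$$
c_0(D_X)e^{t_0\Theta'}\cdots c_k(D_X)e^{t_k\Theta'}T_g,\qquad
c_i=(\widetilde a_i+d\tau_id\widetilde a_i)(y_0,\cdot).
$$
The entries of $R$ are even and nilpotent. So it is enough to compute this for a small real matrix $R$ commuting with $g$, and to expand in
$R$. Write $c_j(\xi)=\int\kappa_j(u)e^{iu\xi}du$. The trajectories satisfy $\dot Y=V$, $\dot V=-RV$, and $V$ jumps by $u_i$. The constant
term of $\Theta'$ gives the factor $e^{-\tr R/2}$.

In the tangential directions, $V+RY$ is constant between the jumps. The trajectory closes if and only if
$$
\sum u_{i,\parallel}=0,\qquad\frac{1-e^{-R_\parallel}}{R_\parallel}V_\parallel+(\text{a linear function of }u)=0 .
$$
Integration in $V_\parallel$ thus gives $\det\bigl(R_\parallel/(1-e^{-R_\parallel})\bigr)$. In the normal directions the return map is affine
with block triangular linear part. Integration in $(Y_\perp,V_\perp)$ gives
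$$
\det(1-g_\perp^{-1})^{-1}\det(1-g_\perp^{-1}e^{-R_\perp})^{-1},
$$
both determinants being positive. Finally,
$$
\int\prod_i\kappa_i(u_i)\,\delta\Bigl(\sum u_{i,\parallel}\Bigr)du=
(2\pi)^{-n_g}\int\prod_ic_i(\xi_\parallel,0)\,d\xi_\parallel .
$$
The product of these factors with \eqref{eq-fermi} and $h^{-n_g}$, integrated over $\Delta^k\times M^g$, is \eqref{eq-Phi}. Thus
$\phi^1=\Phi^c+O(h)$. Together with \eqref{eq-transg} and \eqref{eq-zero}, this proves Proposition~\ref{prop-local}.\qed

\paragraph{7. Proof of Theorem~\ref{main}(a).}
By the polynomial bounds, \eqref{eq-indt} converges absolutely, and the identity of Proposition~\ref{prop-local} holds on tame series.
Take $\widehat p$ from Proposition~\ref{prop-formal}. The normalized chain
$$
\ch\widehat p=\tr(\widehat p-p_\infty)+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}
\tr\bigl((\widehat p-\tfrac12)\otimes\widehat p^{\,\otimes2k}\bigr)
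$$
is a cycle for $\mathsf b+\mathsf B$ modulo $h^{n+1}$, and $h^{n+1}\mathbb V=0$. Hence
$$
\ind_cD=\langle\Tr_c,\ch\widehat p\rangle=\langle\Phi^c,\ch\widehat p\rangle=\ind^{\rm top}_c\sigma(D).
$$
This proves part (a).\qed

\section{Reduction to Regular Symbols}\label{sec-reg}

Symbols are dense in $\B_\mu$. So the existence of $\sigma'$ in Theorem~\ref{main}(b) is a consequence of the following statement.

\begin{proposition}\label{prop-reg}
For every $\mu\ge0$ the map $K_1(\B_\mu)\to K_1(\B_0)$ is surjective.
\end{proposition}

The idea, which goes back to Connes' use of the bundle of metrics \cite{Con1}, is to work with the structure group of $TM$ in place of $G$.
Embed $GL_n(\mathbb R)$ in $H=SL_{n+1}(\mathbb R)$ by $A\mapsto A\oplus(\det A)^{-1}$. Let $Z=H/SO(n+1)$, with base point $o$, and put
$\ell(A)=\dist(o,Ao)$. We use four known results.
\begin{enumerate}\renewcommand{\labelenumi}{(\arabic{enumi})}
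\item Kasparov's element $\gamma_H\in KK^H(\mathbb C,\mathbb C)$ is the product of elements $\beta\in KK^H(\mathbb C,\mathcal P)$ and
$\alpha\in KK^H(\mathcal P,\mathbb C)$, where $\mathcal P=C_0(T^*Z)$ \cite{Kas}.
\item A homotopy invariant, stable, split exact functor from separable $H$-$C^*$-algebras to an additive category factors uniquely through
$KK^H$ \cite{Tho,Mey}.
\item For every $s>0$ one has $\gamma_H=1$ in Lafforgue's group $KK^{\rm ban}_{H,s\ell}(\mathbb C,\mathbb C)$, in whose cycles $A\in H$ acts
with norm at most $e^{s\ell(A)}$ \cite[Chapter 3]{Laf}.
\item Banach descent extends $B\mapsto K_*(\ell^1(G,B))$ to a functor on $KK^G$. If $\ell'$ is a length function on $G$, and two elements of
$KK^G$ agree in $KK^{\rm ban}_{G,s\ell'}$ for all $s>0$, then they induce the same map \cite[Sections 1.5, 1.6]{Laf}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop-reg}]
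Step 1. Let $F$ be the principal $H$-bundle over $S^*M$ induced by the frame bundle of $M$. The group $G$ acts on $F$, and the metric gives a
(noninvariant) reduction $F_0$ to $SO(n+1)$. For a separable $H$-$C^*$-algebra $B$, let $B_F$ be the $G$-algebra of continuous sections of
$F\times_HB$. Let $\B_\mu(B)$ be the completion of its algebraic crossed product in the norm \eqref{eq-norm}, and put
$$
E_\mu(B)=K_1(\B_\mu(B)).
$$
Thus $E_\mu(\mathbb C)=K_1(\B_\mu)$.

The functor $\B_\mu(\cdot)$ preserves homotopies and equivariantly split extensions. It takes the corner of an invariant full projection to a full
corner of a nondegenerate Banach algebra, and the inclusion of such a corner is an isomorphism in $K$-theory \cite{Par}. So $E_\mu$ is homotopy
invariant, split exact and stable. Apply (2) to the functor $B\mapsto(E_\mu(B)\to E_0(B))$, with values in the category of homomorphisms of abelian
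groups. We find that $KK^H$ acts on $E_\mu$ and $E_0$, compatibly with the maps $E_\mu\to E_0$.

Step 2. We claim that $\gamma_H$ acts as the identity on $E_0(\mathbb C)$. The operator of any $H$-equivariant cycle can be averaged over $SO(n+1)$.
It then acts fiberwise on the bundle associated with $F_0$, and the sections of this bundle form a $G$-equivariant cycle. This construction is a functor
$KK^H\to KK^G$ extending $B\mapsto B_F$; it is the pullback to the action groupoid in \cite{LeG}. By the uniqueness in (2), its composition with the
functor in (4) is the action on $E_0$ from Step 1.

Apply the same construction to the homotopy in (3). The group $SO(n+1)$ acts isometrically, since $\ell$ vanishes on it. In orthonormal frames, $g\in G$
acts on the fibers through $dg_x\in H$. So it acts on sections with norm at most $e^{s\ell'(g)}$, where $\ell'(g)=\max_x\ell(dg_x)$ is a length function
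on $G$. The defects in the relations for a cycle are norm continuous fields of compact operators over the compact space $S^*M$. By a partition of unity,
they are compact on the module of sections. Thus the image of $\gamma_H$ equals $1$ in $KK^{\rm ban}_{G,s\ell'}(C(S^*M),C(S^*M))$ for all $s>0$, and the
claim follows from (4).

Step 3. The map $E_\mu(\mathcal P)\to E_0(\mathcal P)$ is surjective. Indeed, $\mathcal P_F=C_0(Y)$ with $Y=F\times_HT^*Z$. By density, a class in
$E_0(\mathcal P)$ is represented by $1+b$, where $b$ is a finite sum whose coefficients are supported in a compact set. Choose $\rho\in C_c(Y)$ with
$\rho b=b=b\rho$. Then
$$
b'=(1+b)^{-1}-1=-b+b(1+b)^{-1}b
$$
satisfies $b'=\rho b'\rho$. So the coefficient $b'_g$ is supported at points $z$ such that both $z$ and $g^{-1}z$ lie in $\operatorname{supp}\rho$. Since
$H$ acts properly on $T^*Z$, the weight $w(g,\cdot)$ is bounded at such points, uniformly in $g$. Hence $b'\in\B_\mu(\mathcal P)$.

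Step 4. Given $x\in E_0(\mathbb C)$, lift $\beta_*x$ to $x'\in E_\mu(\mathcal P)$. Then $\alpha_*x'\in E_\mu(\mathbb C)$ is mapped to
$\alpha_*\beta_*x=x$.
\end{proof}

\section{The Fredholm Index}\label{sec-end}

\paragraph{1. Elements of infinite order.}
We use the $\ell^1$-Bass conjecture in the following form. It is proved in \cite{BCM} for all groups satisfying the Bost conjecture, in particular for
amenable groups, and in \cite{OAI} for all discrete groups.

\begin{theorem}[\cite{BCM,OAI}]\label{th-bass}
Let $P$ be an idempotent matrix over $\ell^1(G)$. Then $\sum_{g\in c}\tr P(g)$ is nonzero for only finitely many conjugacy classes $c$, and these consist
of elements of finite order.
\end{theorem}

Apply this to $\Ind D\in K_0(\ell^1(G))$. Only finitely many classes, all of finite order, remain in \eqref{eq-sum}. Let $D'$ be an operator with the regular
symbol $\sigma'$. Then $\Ind D=\Ind D'$, so $\ind_cD=\ind_c^{\rm top}\sigma'$ by part (a). This proves Theorem~\ref{main}(b).

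The use of Theorem~\ref{th-bass} to discard the classes of infinite order is unavoidable. Let $G$ act trivially on $\mathbb S^1$, and consider the invertible
element of $\B_0$ equal to $1+P(e^{-ix}-1)$ for $\xi>0$ and to $1$ for $\xi<0$. Its index is $[P]$, and so is the index of every nearby symbol.

\paragraph{2. Amenable groups.}
Let $G$ be amenable. By \cite{Exe}, a symbol that is invertible on every trajectory is invertible in $C(S^*M)\rtimes_rG$. This algebra coincides with the
maximal crossed product and hence maps to $\cL/\K$. So $D$ is Fredholm, and its index depends only on the class of $\sigma(D)$ in $K_1(C(S^*M)\rtimes_rG)$.

The assembly map into this group is surjective \cite{HiKa} and factors through $K_1(\B_0)$ \cite[Section 1.7]{Laf}. By Proposition~\ref{prop-reg}, the class of
$\sigma(D)$ therefore contains a regular symbol $\sigma'$. Part (b), applied to an operator with the symbol $\sigma'$, gives Theorem~\ref{main}(c).

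\paragraph{3. A counterexample.}
Let $G\subset SO(5)$ be a dense torsion-free subgroup with property (T), for instance a torsion-free subgroup of finite index in $SO(5,\mathbb Z[1/5])$; see
\cite{BHV}. It acts on the second factor of $M=\mathbb S^1\times\mathbb S^4$. The bundle $\Lambda T^*\mathbb S^4\otimes\mathbb C$ is equivariantly isomorphic to
$\mathbb S^4\times\Lambda^{\rm ev}\mathbb C^5$. So the natural unitary action $U_g$ on its sections over $M$ is a constant matrix times $T_g$.

Let $\varphi$ be the coordinate on $\mathbb S^1$. Let $\Pi$ be the nonnegative spectral projection of the invariant self-adjoint elliptic operator
$$
-i(-1)^{\deg}\partial_\varphi+d_{\mathbb S^4}+d^*_{\mathbb S^4},
$$
and put $D_0=\Pi e^{i\varphi}\Pi+1-\Pi$. This is an invariant elliptic pseudodifferential operator. The invariant forms on $\mathbb S^4$ are spanned by $1$ and
the volume form. On the $G$-invariant sections, $D_0$ is thus the sum of two unilateral shifts and an identity operator, and has index $-2$.

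For a finite symmetric generating set $S$ define
$$
\Upsilon=\frac12+\frac1{2|S|}\sum_{s\in S}U_s,\qquad D^{(k)}=1+\Upsilon^k(D_0-1).
$$
The operators $D^{(k)}$ have the form \eqref{eq-D}. By property (T), $\Upsilon^k$ converges in norm to the projection onto the invariant vectors, uniformly over all
unitary representations. Hence $D^{(k)}$ converges to the operator that equals $D_0$ on invariant sections and $1$ on their complement. So $D^{(k)}$ is Fredholm of
index $-2$ for large $k$. On the other hand, the representation of $G$ on $\ell^2(G,\Lambda^{\rm ev}\mathbb C^5)$ has no invariant vectors. Therefore the trajectory
symbols of $D^{(k)}$ converge uniformly to $1$. This proves Theorem~\ref{main}(d).

\section*{Appendix. Estimates for Monomials}
\addcontentsline{toc}{section}{Appendix. Estimates for Monomials}
\stepcounter{section}
\renewcommand{\thesection}{A}

\paragraph{Linearization of periodic maps.}
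A bound for $g$ near a point gives bounds for its powers with exponents that do not depend on the order of $g$. This is why $\mu(n)$ does not depend on the conjugacy class.

\begin{lemma}\label{lem-chart}
For every $l$ there are $m,\nu$ depending only on $l,n$, and for every $r$ there is $\epsilon=\epsilon(M,l,r)>0$, with the following property. Let $f$ be a diffeomorphism
of $M$ with $f^r=\mathrm{id}$. Suppose that its derivatives of order at most $m$ are bounded by $L\ge2$ on the ball $B(y,1/L)$, and that $\dist(y,fy)\le\epsilon L^{-\nu}$.
Then $B(y,\epsilon L^{-\nu})$ lies in an $f$-invariant chart in which $f$ is an orthogonal linear map. The derivatives of order at most $l$ of the chart and of its inverse
are bounded by $\epsilon^{-1}L^\nu$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $r$, but exponents of $L$ do not. Take coordinates centered at $y$, and let $A=df(0)$. Choose $\rho\in[2,2n+3]$ at distance at least one
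from the moduli of all eigenvalues of $A$. By Cramer's rule, $\|(z-A)^{-1}\|\le CL^{n-1}$ for $|z|=\rho$. Consider the map
$$
\mathcal F(z_0,\dots,z_{r-1})=\bigl(z_1-f(z_0),\dots,z_{r-1}-f(z_{r-2}),\ \rho^rz_0-f(z_{r-1})\bigr).
$$
Rescale the $j$th variable and the $j$th component by $\rho^j$, and apply the discrete Fourier transform. This turns $d\mathcal F(0)$ into the block diagonal matrix with blocks
$\rho\omega-A$, $\omega^r=1$. Hence $\|d\mathcal F(0)^{-1}\|\le CL^{n-1}$. By the inverse function theorem, $\mathcal F$ has a local inverse with polynomially bounded derivatives
on a ball of radius $C^{-1}L^{-\nu_1}$ about $\mathcal F(0)$.

We have $|\mathcal F(0)|\le C\epsilon L^{-\nu}$. For large $\nu$ and small $\epsilon$, this ball contains the points $(0,\dots,0,(\rho^r-1)z)$ with $|z|\le C_1^{-1}L^{-\nu_1}$.
The preimage of such a point satisfies $z_j=f^j(z_0)$. Since $f^r=\mathrm{id}$, the last equation gives $z_0=z$. Thus all powers of $f$ have polynomially bounded derivatives for
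$|z|\le C_1^{-1}L^{-\nu_1}$, and the orbit of $y$ has diameter at most $C\epsilon L^{n-1-\nu}$.

Now sum the pullbacks of the metric by the powers of $f$. The resulting invariant metric dominates the original one and has polynomially bounded derivatives on this ball. Its convexity
radius near $y$ is therefore at least $C^{-1}L^{-\nu_2}$. For large $\nu$ and small $\epsilon$, the orbit of $y$ lies well inside a convex ball, and its center of mass is a fixed point.
Normal coordinates at that point are the required chart.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem-op}.}
We use the standard semiclassical calculus \cite{Zwo}. The norm of $\Op_h(a)$ is bounded by finitely many seminorms of $a$. For compactly supported $a$, the trace norm is bounded by
$h^{-n}$ times finitely many Schwartz seminorms. The remainders in the formulas for composition and change of variables obey corresponding bounds, with constants polynomial in finitely
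many derivatives of the symbols and of the coordinate change and its inverse. The number of derivatives depends only on $n$ and on the length of the expansion.

Let $b=aT_g$ have size at most $L$. Choose a cutoff function $\rho$ with polynomially bounded derivatives that equals one within distance $1/(4L)$ of the projection of
$\operatorname{supp}a$ and vanishes beyond distance $1/(2L)$. For every $J$, the operator $\Op_h(a)(1-\rho)$ is $O(h^J)$ with a polynomially bounded constant. This holds in the operator
norm and, if $b$ is compact, in the trace norm. Since $T_g$ is unitary, we may replace $\Op_h(a)T_g$ by $\Op_h(a)\rho T_g$.

Now let $b'=a''T_{g'}$. In $\rho T_g\Op_h(a'')T_g^{-1}$ we may likewise insert a slightly larger cutoff function on the right. Only the restriction of $g^{-1}$ to the set where it is
controlled then occurs. The formulas for change of variables and composition give (a) and (b).

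For (c), apply Lemma~\ref{lem-chart} to $f=g^{-1}$. Split $a$ into polynomially many pieces supported over balls of radius $\epsilon L^{-\nu-1}/10$, with centers $y$ in the projection of
$\operatorname{supp}a$. Up to a negligible error, the quantization of a piece may be cut off on both sides to the ball of twice this radius. If $\dist(y,g^{-1}y)>\epsilon L^{-\nu}$, the
latter ball is disjoint from its image under $g^{-1}$, and the trace vanishes. Otherwise we pass to the chart of Lemma~\ref{lem-chart}. There the trace is, up to a negligible error,
$$
(2\pi h)^{-n}\iint e^{i\langle(1-g_\perp)x_\perp,\xi_\perp\rangle/h}\,\widetilde a(x,\xi,h)\,dx\,d\xi,
$$
where $\widetilde a$ is a polynomial in $h$ whose coefficients have polynomially bounded supports and derivatives. The phase is a nondegenerate quadratic form in $(x_\perp,\xi_\perp)$, and
its inverse is bounded in terms of $r$. The stationary phase expansion in these variables gives (c).\qed

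\end{document}
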